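\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Alg}{\overline{\QQ}}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
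\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Qf}{\mathfrak{Q}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Local-Global Principles for Linear Recurrence Sequences\\ Beyond the Coprime Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Skolem Conjecture predicts that a simple linear recurrence sequence (LRS) with a zero modulo every integer has an integer zero. Assuming the $p$-adic Schanuel Conjecture, Bacik (2026) proved the analogous statement for common zeros of two coprime LRS that are not weakly degenerate, using moduli of the form $(pq)^k$.

Under the same assumption we strengthen this theorem in three ways. First, we remove the degeneracy hypothesis and allow common factors, provided that one Galois automorphism moves all those that are not binomials. This gives the Skolem Conjecture itself for rational LRS of norm type, of any order and rank. For simple LRS of rank at most two this result is unconditional. Second, for coprime LRS we reduce the modulus to $p^kq$. Alternatively one may use the powers of a single integer, which can be computed from the recurrence without knowing the initial values. Third, we prove the principle for overdetermined systems of purely exponential equations in any number of unknowns.

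We also show unconditionally that a non-degenerate simple LRS satisfies the Skolem Conjecture as soon as it has no irrational $\PP$-adic zero for a positive proportion of the primes $\PP$ of its splitting field. The Skolem Conjecture in general remains open.
\end{abstract}

\section{Introduction}

\subsection{The Skolem Conjecture}

In this paper a \emph{linear recurrence sequence} (LRS) is a two-sided sequence
\begin{equation}\label{eq:lrs}
u_n=\sum_{i=1}^s P_i(n)\lambda_i^n \qquad (n\in\ZZ),
\end{equation}
where $P_i\in\Alg[X]$ and the \emph{roots} $\lambda_i\in\Alg^\times$ are distinct. It is \emph{simple} if the $P_i$ are constant, and \emph{non-degenerate} if no quotient of two distinct roots is a root of unity. Its \emph{rank} is the rank of the group generated by its roots. A \emph{system} is a finite non-empty set of LRS, and a zero of a system is a common zero of its members.

Fix a number field $\KK$ and a finite set $S$ of its primes, and let $\OO_S$ be the ring of $S$-integers. The main example is $\ZZ[1/b]$. We say that a system with values in $\OO_S$ satisfies the \emph{local-global principle} if it has a zero in $\ZZ$ whenever it has a zero modulo every non-zero ideal of $\OO_S$.

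\begin{conjecture}[Skolem Conjecture \cite{Skolem}]
Every simple LRS with values in $\OO_S$ satisfies the local-global principle.
\end{conjecture}

The known cases include binomial congruences, due to Schinzel \cite{Schinzel}, and sequences of rank one, due to Bartolome, Bilu and Luca \cite{BBL}. Bilu \emph{et al.} \cite{SMS} used the conjecture in a conditional algorithm for the Skolem Problem, which asks whether a given LRS has a zero. Unconditional solutions of that problem have recently been announced (see \cite{Baccetti}). They rest on height inequalities and do not supply a modulus.

\subsection{Common zeros and common factors}

Throughout, $\Delta$ denotes a finitely generated torsion-free subgroup of $\Alg^\times$, and $\RR_\Delta$ denotes the ring of LRS with roots in $\Delta$. If $\mu_1,\dots,\mu_r$ is a basis of $\Delta$, then $X_0\mapsto n$, $X_i\mapsto\mu_i^n$ gives an isomorphism
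\[
\Alg[X_0,X_1^{\pm1},\dots,X_r^{\pm1}]\cong\RR_\Delta .
\]
In particular $\RR_\Delta$ has unique factorisation. An LRS that lies in no such ring is called \emph{weakly degenerate}. Our starting point is the main result of \cite{Bacik}.\footnote{In \cite{Bacik} the variable $X_0$ is also inverted. This permits the common factor $n$, but in that case $0$ is a common zero and there is nothing to prove.}

\begin{theorem}[Bacik]\label{thm:bacik}
Assume the $p$-adic Schanuel Conjecture. If $u,v\in\RR_\Delta$ take values in $\OO_S$ and have no common irreducible factor, then $\{u,v\}$ satisfies the local-global principle. It suffices to consider ideals $(\pp\qq)^k$ with $\pp,\qq$ prime.
\end{theorem}

A proof of the $p$-adic Schanuel Conjecture was announced by OpenAI in December 2026, as reported in \cite[Section~1]{Bleybel}. We have not examined it, so we keep the conjecture as an explicit hypothesis. If the proof is correct, then Theorem~\ref{thm:bacik} and all the results below are unconditional.

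The \emph{sections modulo $M$} of a system $U$ are the systems $\{\langle u_{Mn+a}\rangle_n : u\in U\}$ for $0\le a<M$. For suitable $M$ they all lie in a ring $\RR_\Delta$ with $\Delta$ stable under $\Gal(\Alg/\QQ)$. The Galois group acts on such a ring by $(\sigma u)_n=\sigma(u_n)$. We call $U$ \emph{coprime} if none of these sections has a common irreducible factor. An irreducible element of $\RR_\Delta$ is a \emph{binomial} if it is an associate of $\lambda^n-c$ for some $\lambda\in\Delta\setminus\{1\}$ and $c\in\Alg^\times$.

\begin{definition}
A non-zero system $U$ is \emph{Galois-coprime} if there are a Galois-stable $\Delta$ with $U\subseteq\RR_\Delta$ and an element $\sigma\in\Gal(\Alg/\QQ)$ with the following property. For every common irreducible factor $g$ of $U$ that is not a binomial, $\sigma g$ is not an associate of $g$.
\end{definition}

\begin{theorem}[Local-Global Principle for Galois-Coprime LRS]\label{thm:main}
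Assume the $p$-adic Schanuel Conjecture. Let $U$ be a system with values in $\OO_S$. Suppose that, for some $M\ge1$, every non-zero section of $U$ modulo $M$ is Galois-coprime. Then $U$ satisfies the local-global principle.

The conjecture is not needed if the sequences are simple and the groups $\Delta$ can be taken of rank at most two.
\end{theorem}

Every coprime system satisfies the hypothesis, however degenerate it is. Unlike Theorem~\ref{thm:bacik}, the result also applies to a single rational sequence.

\begin{corollary}\label{cor:norm}
Assume the $p$-adic Schanuel Conjecture. An LRS $u$ with values in $\ZZ[1/b]$ satisfies the local-global principle in each of the following cases.
\begin{enumerate}
\item For some Galois-stable $\Delta$ we have $u\in\RR_\Delta$, and the irreducible factors of $u$, taken up to associates, form one Galois orbit of size at least two.
\item We have $u_n=F(v_n,w_n)$, where $\{v,w\}$ is a coprime system of rational LRS and $F\in\QQ[X,Y]$ is an irreducible binary form of degree at least two.
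\end{enumerate}
\end{corollary}

The case $u=v^2+w^2$ shows what is involved. At a prime $p\equiv3\bmod4$, a $p$-adic zero of $u$ is a common zero of $v$ and $w$. These primes alone may fail to give a modulus (Example~\ref{ex:inert}). At a prime $q\equiv1\bmod 4$ the sequence factors, Hensel's Lemma can produce irrational zeros, and transcendence theory cannot exclude them. We carry information from the first kind of prime to the second. If $q^j$ divides the order of a suitable number modulo $p$, then a $p$-adic zero determines the index modulo $q^j$. Letting $p$ vary forces the relevant $q$-adic zero to be rational.

\subsection{The shape of the modulus}

\begin{theorem}\label{thm:modulus}
Assume the $p$-adic Schanuel Conjecture.
\begin{enumerate}
\item Let $U$ be a coprime system with values in $\OO_S$ and no zero in $\ZZ$. For all but finitely many primes $\qq$ of $\KK$, there are infinitely many primes $\pp$ such that $U$ has no zero modulo $\pp^k\qq$ for some $k\ge 1$.
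\item Given $\KK$, $S$ and a non-constant $\Phi\in\KK[X]$ with $\Phi(0)\ne0$, one can compute a non-zero ideal $\mm$ of $\OO_S$ with the following property. Let $U$ be any coprime system with values in $\OO_S$ whose members satisfy the recurrence with characteristic polynomial $\Phi$. If $U$ has a zero modulo $\mm^k$ for every $k$, then it has a zero in $\ZZ$.
\end{enumerate}
\end{theorem}

So one of the two primes in Theorem~\ref{thm:bacik} can be chosen almost freely, and is needed only to the first power. Item~2 gives the effective modulus asked for in \cite[Section~5.1]{Bacik}, and makes it independent of the initial values. The factor $\qq$ cannot be dropped, and the number of primes dividing $\mm$ cannot be bounded independently of $\Phi$ (Example~\ref{ex:many}).

\subsection{Several unknowns}

A system of purely exponential equations in $k$ integer unknowns asks whether a subvariety $X\subseteq\Gm^r$ meets a finitely generated group $\Gamma\subseteq\Gm^r(\Alg)$ of rank at most $k$. All varieties are closed and defined over $\Alg$. A \emph{coset} is a translate of a subtorus; in particular, points are cosets.

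\begin{definition}\label{def:over}
The pair $(X,\Gamma)$ is \emph{overdetermined} if the following holds for every $\gamma\in\Gamma$ and every subtorus $H$ in which $\Gamma\cap H$ is Zariski dense. Each irreducible component $Z$ of $X\cap\gamma H$ is a coset or satisfies
\[
\dim Z+\rk(\Gamma\cap H)<\dim H .
\]
\end{definition}

Informally, there are more independent equations than unknowns, and this remains true on every affine sublattice. For simple sequences, Theorem~\ref{thm:bacik} is the case of two equations in one unknown.

\begin{theorem}\label{thm:several}
Assume the $p$-adic Schanuel Conjecture. Let $X\subseteq\Gm^r$ be defined by Laurent polynomials $F_1,\dots,F_t$ over $\OO_S$, and let $\Gamma$ be a subgroup of $(\OO_S^\times)^r$ such that $(X,\Gamma)$ is overdetermined. If the congruences $F_1(\gamma)\equiv\dots\equiv F_t(\gamma)\equiv0$ have a solution $\gamma\in\Gamma$ modulo every non-zero ideal of $\OO_S$, then $X\cap\Gamma\neq\varnothing$.
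\end{theorem}

For instance, let $X$ be an irreducible curve that lies in no proper coset. It meets every proper coset in a finite set, so the theorem applies to \emph{every} $\Gamma$ of rank at most $r-2$.

\subsection{Irrational \texorpdfstring{$p$}{p}-adic zeros}

Let $\PP$ be a prime above $p$. As in \cite{Bacik}, an element $x\in\ZZ_p$ is a \emph{$\PP$-adic zero} of $u$ if there are integers $n_j$ with $n_j\to x$ and $u_{n_j}\to0$ in the $\PP$-adic topology. In \cite[Section~5.2]{Bacik} it is left open whether a conjecture on such zeros, which involves one prime at a time, implies the Skolem Conjecture. We prove that a density statement of this kind does. No unproved hypothesis is used.

\begin{theorem}\label{thm:density}
Let $u$ be a non-zero, non-degenerate simple LRS with values in $\OO_S$, and let $\LL$ be a number field containing its roots and coefficients. Suppose that the primes $\PP$ of $\LL$ at which $u$ has no irrational $\PP$-adic zero have positive upper Dirichlet density. Then $u$ satisfies the local-global principle.
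\end{theorem}

\section{Preliminaries}

``Almost all'' means ``all but finitely many''. The letter $\LL$ denotes a number field containing all the roots, coefficients and groups $\Delta$ under discussion. Primes $\PP$ and $\Qf$ of $\LL$ lie above the rational primes $p$ and $q$. We write $\Nm\PP$ for the norm of $\PP$, and $\ord_\PP(\lambda)$ for the multiplicative order of $\lambda$ modulo $\PP$.

\subsection{Linear recurrence sequences}

A system in $\RR_\Delta$ has no common irreducible factor exactly when its zero set in $\mathbb A^1\times\Gm^r$ has codimension at least two. Enlarging $\Delta$ pulls this set back along a surjective homomorphism of tori, which preserves codimension. Also, $u\mapsto\langle u_{Mn+a}\rangle_n$ is an isomorphism from $\RR_\Delta$ to $\RR_{\Delta^M}$. It follows that coprimality of a system can be tested with any $M$ and $\Delta$ for which the sections lie in $\RR_\Delta$. In particular, the pairs in Theorem~\ref{thm:bacik} are coprime in our sense.

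\subsection{Profinite zeros}

Let $\Zh=\prod_p\ZZ_p$, and write $\nu_p$ for the $p$-component of $\nu\in\Zh$. The unit group of the completion $\LL_\PP$ is profinite, so $\lambda^\nu$ is defined for every unit $\lambda$. This group is the product of a cyclic group of order $\Nm\PP-1$ and a pro-$p$ group. Hence
\begin{align}
\lambda^\nu\equiv1 \bmod\PP \quad&\text{if and only if}\quad \ord_\PP(\lambda)\mid\nu, \notag\\
\lambda^\nu=1 \quad&\text{if}\quad \ord_\PP(\lambda)\mid\nu \text{ and } \nu_p=0. \label{eq:trivial}
\end{align}
The $p$-adic logarithm is a continuous homomorphism on the units, and its kernel consists of the roots of unity. We have $\log\lambda^\nu=\nu_p\log\lambda$.

Call $\PP$ \emph{admissible} if all the roots, and all elements of $\Delta$, are units at $\PP$. Then \eqref{eq:lrs} extends to a continuous function
\[
u_\PP\colon\Zh\to\LL_\PP,\qquad u_\PP(\nu)=\sum_{i=1}^sP_i(\nu_p)\lambda_i^\nu .
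\]
This extension respects sums and products of sequences. We write $U_\PP(\nu)=0$ if $u_\PP(\nu)=0$ for all $u\in U$. We call $\nu$ a \emph{profinite zero} of $U$ if $U_\PP(\nu)=0$ for almost all $\PP$. This notion does not depend on $\LL$.

\begin{lemma}\label{lem:compact}
If a system $U$ has a zero modulo every non-zero ideal of $\OO_S$, then for every $M\ge1$ some section of $U$ modulo $M$ has a profinite zero.
\end{lemma}

\begin{proof}
Let $Mn_j+a_j$ be a zero modulo $j!$, with $0\le a_j<M$. Pass to a subsequence on which $a_j$ is constant and $n_j$ converges in $\Zh$. By continuity, the limit is a profinite zero of the corresponding section.
\end{proof}

\subsection{The \texorpdfstring{$p$}{p}-adic Schanuel Conjecture}

\begin{conjecture}[$p$-adic Schanuel Conjecture]
Let $p$ be a prime, and let $t_1,\dots,t_n\in\CC_p$ be $\QQ$-linearly independent with $v_p(t_i)>1/(p-1)$. Then $\QQ(t_1,\dots,t_n,\exp t_1,\dots,\exp t_n)$ has transcendence degree at least $n$.
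\end{conjecture}

We use it in the following form, which is obtained by taking powers. If $z_1,\dots,z_n$ are multiplicatively independent units in a finite extension of $\QQ_p$, then
\begin{equation}\label{eq:schanuel}
\trdeg\QQ(z_1,\dots,z_n,\log z_1,\dots,\log z_n)\ge n .
\end{equation}
In particular, if the $z_i$ are algebraic, their logarithms are algebraically independent.

The next lemma is due to Bacik, Ouaknine, Purser and Worrell \cite[Theorem~11]{BOPW}. We include a proof along their lines.

\begin{lemma}\label{lem:schanuel}
Assume the $p$-adic Schanuel Conjecture. Let $U\subseteq\RR_\Delta$ have no common irreducible factor. If $\PP$ is admissible and $U_\PP(\nu)=0$, then $\nu_p\in\QQ$.
\end{lemma}

\begin{proof}
Put $t=\nu_p$, $\eta_i=\log\mu_i$ and $x_i=\mu_i^\nu$, so that $\log x_i=t\eta_i$. The $\eta_i$ are algebraically independent. The point $(t,x)$ lies on the zero set of $U$, so $\trdeg\QQ(t,x)\le r-1$.

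Suppose that $t\notin\QQ$. Let $V=\sum_i\QQ\eta_i$ and $e=\dim\{a\in V: ta\in V\}$. If $e\ge2$, there are non-proportional $a,a'\in V$ with $b=ta$ and $b'=ta'$ in $V$. Then $ba'=b'a$ is an identity between products of linear forms in the $\eta_i$. So $a$ divides $b$ and $t\in\QQ$, a contradiction. Hence $e\le1$.

The space $V+tV$ has dimension $2r-e$, so \eqref{eq:schanuel} gives $\trdeg\QQ(\eta,t,x)\ge2r-e$. This degree is at most $r+(r-1)$, so $e=1$. Then $t\in\QQ(\eta)\setminus\QQ$, and so $t$ is transcendental. Therefore
\[
\trdeg\QQ(\eta,t,x)\le r+\trdeg_{\QQ(t)}\QQ(t,x)\le 2r-2,
\]
which is again a contradiction.
\end{proof}

\subsection{Twisted rational zeros}

Let $\lambda_1,\dots,\lambda_s\in\LL^\times$ be such that the set $\Lambda=\{\lambda_i/\lambda_j:i\ne j\}$ contains no root of unity. Let $u\ne0$ be given by \eqref{eq:lrs}, with $P_i\in\LL[X]$ allowed to be zero. A number $y\in\QQ$ is a \emph{twisted rational zero} (TRZ) of $u$ if
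\begin{equation}\label{eq:trz}
\sum_{i=1}^sP_i(y)\theta_i=0,
\end{equation}
where each $\theta_i$ is a root of unity times a value of $\lambda_i^y$. The following is due to Bilu \emph{et al.} Item~1 is \cite[Theorem~1.9]{TRZ}, and item~2 is \cite[Proposition~4.5]{TRZ} applied to a minimal vanishing sum of non-zero terms of \eqref{eq:trz}.

\begin{theorem}\label{thm:trz}
There is an integer $E\ge1$, computable from $\LL$ and $\lambda_1,\dots,\lambda_s$, such that the following hold for every $u$ as above.
\begin{enumerate}
\item The sequence $u$ has finitely many TRZs.
\item Suppose that \eqref{eq:trz} holds and that some $P_i(y)$ is non-zero. Then $Ey\in\ZZ$, and there is a set $I$ of at least two indices, with $P_i(y)\ne0$ for $i\in I$, such that
\[
\sum_{i\in I}P_i(y)\theta_i=0
\qquad\text{and}\qquad
(\theta_i/\theta_j)^E=(\lambda_i/\lambda_j)^{Ey}\quad\text{for all } i,j\in I.
\]
\end{enumerate}
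\end{theorem}

\begin{lemma}\label{lem:rational}
Let $U$ be a system with roots among $\lambda_1,\dots,\lambda_s$ that has no common factor $n-y$ with $y\in\QQ$. Let $Y$ be the finite set of rationals that are TRZs of all non-zero members of $U$. Suppose that $\PP$ is admissible, $U_\PP(\nu)=0$ and $\nu_p=y\in\QQ$. Then $y\in Y$, $Ey\in\ZZ$, and
\begin{equation}\label{eq:binomial}
\lambda^{E\nu-Ey}=1\quad\text{in $\LL_\PP$, for some }\lambda\in\Lambda .
\end{equation}
If moreover $N\geq 1$ is an integer such that $EN$ divides $\ord_\PP(\lambda)$ for every $\lambda\in\Lambda$, then $y\in\ZZ$ and $\nu\equiv y\bmod N$.
\end{lemma}

\begin{proof}
Write $y=a/b$. The logarithm of $\lambda_i^{b\nu-a}$ vanishes, so $\theta_i=\lambda_i^\nu$ is a root of unity times a value of $\lambda_i^y$. Hence $y\in Y$. Applying Theorem~\ref{thm:trz} to a member of $U$ that is not divisible by $n-y$ gives $Ey\in\ZZ$ and \eqref{eq:binomial}. Under the last hypothesis, \eqref{eq:binomial} shows that $EN$ divides $E\nu-Ey$. So $E$ divides the integer $Ey$, and $N$ divides $\nu-y$.
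\end{proof}

The use of highly divisible orders to exclude non-integer TRZs is taken from \cite[Section~3]{Bacik}.

\subsection{Kummer theory and reductions of algebraic numbers}

Let $\zeta_N$ denote a primitive $N$-th root of unity.

\begin{theorem}[Perucca {\cite[Corollary~14]{Perucca}}]\label{thm:perucca}
Let $\Lambda\subseteq\LL^\times$ be a finite set containing no root of unity, and let $N\ge1$. There is a set of primes $\PP$ of positive Dirichlet density such that $N\mid\ord_\PP(\lambda)$ for all $\lambda\in\Lambda$.
\end{theorem}

We may take these primes to have degree one, since the other primes have density zero.

\begin{theorem}[see Perucca and Sgobba \cite{PS}]\label{thm:kummer}
Let $A_0\subseteq\LL^\times$ be a finitely generated torsion-free group. There is an integer $C\ge1$ such that, for every $N\ge1$, the image of the injective Kummer map
\[
\Gal\bigl(\LL(\zeta_N,A_0^{1/N})/\LL(\zeta_N)\bigr)\to\Hom(A_0,\langle\zeta_N\rangle),
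\qquad \tau\mapsto\bigl(a\mapsto\tau(a^{1/N})/a^{1/N}\bigr),
\]
has index dividing $C$.
\end{theorem}

\section{Detecting profinite units by primes}\label{sec:kummer}

In this section $\LL$ is Galois over $\QQ$. Fix a finite set of rational primes, and let $A$ be the group of elements of $\LL^\times$ that are units away from them. Write $A=A_{\mathrm{tors}}\times A_0$ with $A_0$ free, let $w=|A_{\mathrm{tors}}|$, and let $C$ be as in Theorem~\ref{thm:kummer}. The profinite completion
\[
\widehat A=A\otimes\Zh=\prod_\ell A\otimes\ZZ_\ell
\]
maps continuously to the units of $\LL_\PP$ for almost all $\PP$.

The first lemma is of a known type. Compare \cite{Schinzel,LiuXu} and, for abelian varieties, \cite[Section~3]{Stoll} and \cite[Section~3]{Creutz}.

\begin{lemma}\label{lem:all}
If $z_1,\dots,z_t\in\widehat A$ are all different from $1$, then there are infinitely many $\PP$ with $z_j\not\equiv1\bmod\PP$ for every $j$.
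\end{lemma}

\begin{proof}
A root of unity other than $1$ is congruent to $1$ modulo only finitely many primes. So we may assume that each $z_j^w$ is a non-trivial element of $\widehat{A_0}$. The maps $h\in\Hom(A_0,\ZZ)$ with $h(z_j^w)=0$ in $\Zh$ form a proper saturated subgroup, which has smaller rank. Hence some $h$ has $h(z_j^w)\ne0$ for all $j$. Choose $N$ dividing none of the $Ch(z_j^w)$.

By Theorem~\ref{thm:kummer}, the character $a\mapsto\zeta_N^{Ch(a)}$ comes from an automorphism $\tau$. By Chebotarev's Density Theorem, $\tau$ is the Frobenius over $\LL$ of infinitely many primes $\PP'$ of $\LL(\zeta_N,A_0^{1/N})$. For almost all of them, with $\PP$ the prime of $\LL$ below, we have $N\mid\Nm\PP-1$ and
\[
a^{(\Nm\PP-1)/N}\equiv\zeta_N^{Ch(a)}\bmod\PP' .
\]
This holds for $a\in A_0$, and by continuity for $a\in\widehat{A_0}$. Taking $a=z_j^w$ proves the lemma.
\end{proof}

We need a version in which the Frobenius of $\PP$ over $\QQ$ is prescribed. Lemma~\ref{lem:all} is then false. For example, the order of $4$ is odd modulo every $p\equiv3\bmod4$, so these primes cannot see the $2$-component of $4^\nu$. A Frobenius class can even miss infinitely many components, because the order of a norm-one element of a cyclic cubic field at an inert prime divides $p^2+p+1$. The following statement survives.

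\begin{lemma}\label{lem:frob}
Let $\sigma\in\Gal(\LL/\QQ)$ have order $f$, and let $z_1,\dots,z_t\in\widehat A$. Suppose that each $z_j$ has non-trivial $\ell$-component for infinitely many primes $\ell\equiv1\bmod f$. Then there are infinitely many unramified $\PP$ with Frobenius $\sigma$ such that $z_j\not\equiv1\bmod\PP$ for every $j$.
\end{lemma}

\begin{proof}
Choose distinct primes $\ell_1,\dots,\ell_t\equiv1\bmod f$, dividing neither $Cw$ nor the discriminant of $\LL$, such that $z_j$ has non-trivial $\ell_j$-component. Choose a power $N_j$ of $\ell_j$ such that $z_j$ has non-trivial image in the free $\ZZ/N_j\ZZ$-module $A/A^{N_j}$.

The ring $\ZZ_{\ell_j}$ contains $1/f$ and the $f$-th roots of unity. So $\Hom(A,\ZZ/N_j\ZZ)$ is a direct sum of eigenspaces for $\sigma$, and some eigenvector does not vanish at $z_j$. Put $N=N_1\cdots N_t$, so that $N\equiv1\bmod f$. By the Chinese Remainder Theorem there are $h\in\Hom(A,\ZZ/N\ZZ)$ and $\varepsilon\in\ZZ/N\ZZ$ with
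\[
\varepsilon^f=1,\qquad h\circ\sigma=\varepsilon h,\qquad h(z_j)\ne0\ \text{ for all } j .
\]

Let $\FF=\LL(\zeta_N,A^{1/N})$. This field is Galois over $\QQ$, since $A$ is Galois-stable. As $N$ is coprime to $Cw$, the Kummer map identifies $\Gal(\FF/\LL(\zeta_N))$ with $\Hom(A,\langle\zeta_N\rangle)$. Let $\tau$ correspond to $a\mapsto\zeta_N^{h(a)}$.

As $N$ is coprime to the discriminant, $\LL\cap\QQ(\zeta_N)=\QQ$. So some $\sigma_0\in\Gal(\FF/\QQ)$ extends $\sigma$ and sends $\zeta_N$ to $\zeta_N^\varepsilon$. Its restriction to $\LL(\zeta_N)$ has order $f$. Hence $\tilde\sigma=\sigma_0^N$ has the same restriction, and $\tilde\sigma^f=(\sigma_0^f)^N=1$. The Kummer character of $\tilde\sigma\tau\tilde\sigma^{-1}$ is
\[
a\longmapsto\tilde\sigma\bigl(\zeta_N^{h(\sigma^{-1}a)}\bigr)=\zeta_N^{\varepsilon h(\sigma^{-1}a)}=\zeta_N^{h(a)} .
\]
Thus $\tilde\sigma$ commutes with $\tau$, and $(\tilde\sigma\tau)^f=\tau^f$.

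By Chebotarev's Density Theorem, infinitely many primes $\PP'$ of $\FF$ have Frobenius $\tilde\sigma\tau$ over $\QQ$. The prime $\PP$ of $\LL$ below $\PP'$ has Frobenius $\sigma$, and $\tau^f$ acts modulo $\PP'$ as $x\mapsto x^{p^f}$. Apply this to $\zeta_N$ and to $a^{1/N}$. For almost all such $\PP'$ we get $N\mid p^f-1$ and
\[
a^{(p^f-1)/N}\equiv\zeta_N^{fh(a)}\bmod\PP'
\]
for all $a\in A$, and hence for all $a\in\widehat A$. Since $f$ is invertible modulo $N$ and $h(z_j)\ne0$, no $z_j$ is congruent to $1$ modulo $\PP$.
\end{proof}

\section{Local-global principles in one unknown}

\subsection{Main theorems}

By Lemma~\ref{lem:compact}, Theorem~\ref{thm:main} is a consequence of the following more precise result.

\begin{theorem}\label{thm:profinite}
Let $U\subseteq\RR_\Delta$ be Galois-coprime with respect to $\Delta$ and $\sigma$. Assume either the $p$-adic Schanuel Conjecture, or that the members of $U$ are simple and $\rk\Delta\le2$. Then every profinite zero of $U$ lies in $\ZZ$ and is a zero of $U$.
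\end{theorem}

\begin{proof}
Let $U'$ be obtained by dividing $U$ by its greatest common divisor. Let $\mathcal U$ consist of $U'$ and the pairs $\{g,\sigma g\}$, where $g$ runs over the common irreducible factors of $U$ that are not binomials, taken up to associates. This is a finite collection of systems, none of which has a common irreducible factor. In the simple case with $\rk\Delta\le 2$, these systems do not involve $X_0$, so their zero sets in $\Gm^r$ are finite.

Take $\LL$ Galois over $\QQ$ and large enough to contain the coefficients of $U'$ and of the common irreducible factors of $U$. In the simple case with $\rk\Delta\le2$, let it also contain the coordinates of the finitely many points just mentioned. Let $f$ be the order of $\sigma$ on $\LL$.

For $y\in\QQ$, the element $n-y$ is irreducible, is not a binomial, and is fixed by $\sigma$. So it is not a common factor of $U$, and Lemma~\ref{lem:rational} applies to $U$. Let $Y$, $E$ and $\Lambda$ be as in that lemma, and let $\nu$ be a profinite zero of $U$.

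\medskip\noindent\textbf{Step 1.} \emph{There are finitely many pairs $\alpha_j,\beta_j\in\LL^\times$, with $\alpha_j$ not a root of unity, such that for almost all $\PP$ with Frobenius $\sigma$ we have $\alpha_j^\nu=\beta_j$ in $\LL_\PP$ for some $j$.}

Let $\PP$ be admissible with Frobenius $\sigma$ and $U_\PP(\nu)=0$. Then $U'_\PP(\nu)=0$, or $g_\PP(\nu)=0$ for a common irreducible factor $g$ of $U$. If $g$ is a binomial, this is an equation of the required form. If it is not, note that $\sigma$ extends to a continuous automorphism of $\LL_\PP$. Approximating $\nu$ by integers gives
\[
(\sigma g)_\PP(\nu)=\sigma\bigl(g_\PP(\nu)\bigr)=0 .
\]
So we may assume that $V_\PP(\nu)=0$ for some $V\in\mathcal U$.

In the simple case with $\rk\Delta\le2$, it follows that $\mu_1^\nu$ lies in a fixed finite subset of $\LL^\times$. Under the $p$-adic Schanuel Conjecture, Lemma~\ref{lem:schanuel} shows that $\nu_p$ is rational. Lemma~\ref{lem:rational} then gives $(\lambda^E)^\nu=\lambda^{Ey}$ for some $\lambda\in\Lambda$ and $y\in Y$ with $Ey\in\ZZ$. Either way the equation belongs to a fixed finite list.

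\medskip\noindent\textbf{Step 2.} \emph{There is $y\in\QQ$ such that $\nu_\ell=y$ for almost all primes $\ell\equiv1\bmod f$.}

Choose the group $A$ of Section~\ref{sec:kummer} to contain all $\alpha_j$ and $\beta_j$, and put $z_j=\alpha_j^\nu\beta_j^{-1}\in\widehat A$. By Step~1, the conclusion of Lemma~\ref{lem:frob} fails for these elements. So some $z_j$ has trivial $\ell$-component for almost all $\ell\equiv1\bmod f$. Take $h\in\Hom(A,\ZZ)$ with $h(\alpha_j)\ne0$. For those $\ell$ we have $\nu_\ell\, h(\alpha_j)=h(\beta_j)$ in $\ZZ_\ell$. So $y=h(\beta_j)/h(\alpha_j)$ has the required property.

\medskip\noindent\textbf{Step 3.} \emph{We have $y\in\ZZ$ and $\nu=y$.}

Let $N$ be any positive multiple of $f$. By Theorem~\ref{thm:perucca} there are infinitely many primes $\Qf$ of degree one with $EN\mid\ord_\Qf(\lambda)$ for all $\lambda\in\Lambda\cup\{2\}$. Each of them has $q\equiv1\bmod f$. So almost all of them satisfy $U_\Qf(\nu)=0$ and, by Step~2, $\nu_q=y$. Lemma~\ref{lem:rational} shows that $y\in\ZZ$ and $\nu\equiv y\bmod N$. As $N$ was arbitrary, $\nu=y$. Finally, $u_y=u_\Qf(\nu)=0$ for every $u\in U$.
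\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
By Jordan's theorem, a group acting transitively on a finite set with at least two elements contains an element with no fixed point. In case~1 this shows that $\{u\}$ is Galois-coprime.

In case~2, pass to a section, so that $v,w\in\RR_\Delta$ with $\Delta$ Galois-stable. Write $F=c\prod_\theta(X-\theta Y)$ and choose $\sigma$ that fixes no $\theta$. An irreducible factor $g$ of $u$ divides some $v-\theta w$, and then $\sigma g$ divides $v-\sigma(\theta)w$. If $\sigma g$ were an associate of $g$, then $g$ would divide both $v$ and $w$. So every non-zero section of $u$ is Galois-coprime, and Theorem~\ref{thm:main} applies.
\end{proof}

For Theorem~\ref{thm:modulus} we choose the two primes in a different way from \cite{Bacik}. The prime $\qq$ only has to avoid finitely many terms, and $\pp$ then forces the index into the residue class of one of those terms.

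\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
In item~1, let $\Phi\in\KK[X]$ be the characteristic polynomial of a recurrence satisfied by all members of $U$, with $\Phi(0)\neq0$. In both items let $d=\deg\Phi$, let $\LL$ be the splitting field of $\Phi$ over $\KK$, and let $M$ be the number of roots of unity in $\LL$. Let $\lambda_1,\dots,\lambda_s$ be the distinct $M$-th powers of the roots of $\Phi$. They generate a torsion-free group $\Delta$. Every section of $U$ modulo $M$ has roots among the $\lambda_i$, has coefficients in $\LL$, and has no common irreducible factor. The set $\Lambda$ and the integer $E$ of Theorem~\ref{thm:trz} depend only on $\KK$ and $\Phi$. All primes chosen below are admissible and do not lie above $S$.

\medskip\noindent\textbf{Item 1.} Let $Y$ be the union, over all sections, of the finite sets from Lemma~\ref{lem:rational}. For each $y\in Y\cap\ZZ$ and $0\le a<M$, some $u\in U$ has $u_{My+a}\ne0$. So for almost all $\qq$, none of these indices $My+a$ is a zero modulo $\qq$, and $U$ is periodic modulo $\qq$. Fix such a $\qq$, and let $T$ be a period. By Theorem~\ref{thm:perucca} there are infinitely many $\PP$ with $ET\mid\ord_\PP(\lambda)$ for all $\lambda\in\Lambda$. Let $\pp$ be the prime of $\KK$ below any one of them.

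Suppose that for every $k$ there is a zero $Mn_k+a_k$ modulo $\pp^k\qq$, with $0\le a_k<M$. Along a subsequence, $a_k$ has a constant value $a$ and $n_k\to\nu$ in $\Zh$. The section $V$ with index $a$ then has $V_\PP(\nu)=0$. By Lemmas~\ref{lem:schanuel} and~\ref{lem:rational}, $\nu\equiv y\bmod T$ for some $y\in Y\cap\ZZ$. So $n_k\equiv y\bmod T$ for some $k$ in the subsequence, and $My+a$ is a zero modulo $\qq$. This contradicts the choice of $\qq$.

\medskip\noindent\textbf{Item 2.} We first bound the number of integer TRZs of a non-zero member $u$ of a section, written as in \eqref{eq:lrs}. By Theorem~\ref{thm:trz}, an integer TRZ is a zero of one of the non-zero sequences
\[
\sum_{i=1}^s\xi_iP_i(n)\lambda_i^n,\qquad \xi_i\in\langle\zeta_E\rangle\cup\{0\}.
\]
These are non-degenerate and have order at most $d$. By Schmidt's theorem \cite{Schmidt}, such a sequence has at most $c(d)=\lceil\exp\exp\exp(3d\log d)\rceil$ zeros. So $u$ has at most $B=(E+1)^dc(d)$ integer TRZs.

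Choose primes $\PP_0,\dots,\PP_B$ in turn, above rational primes $p_0,\dots,p_B$, so that
\[
E\prod_{i<j}(\Nm\PP_i-1)\quad\text{divides}\quad\ord_{\PP_j}(\lambda)\qquad\text{for all }\lambda\in\Lambda .
\]
They exist by Theorem~\ref{thm:perucca}, so they can be found by search. Let $\mm$ be the product of the primes of $\KK$ below them.

Suppose that $U$ has a zero modulo every $\mm^k$. As in item~1, there are a section $V$ and $\nu\in\Zh$ with $V_{\PP_j}(\nu)=0$ for all $j$. By Lemmas~\ref{lem:schanuel} and~\ref{lem:rational}, each $y_j=\nu_{p_j}$ is an integer TRZ of every non-zero member of $V$, and
\[
\nu\equiv y_j\bmod(\Nm\PP_i-1)\qquad\text{for all } i<j .
\]
There are $B+1$ indices, so $y_i=y_j$ for some $i<j$. Call this integer $y$. Then $\nu-y$ is divisible by $\Nm\PP_i-1$ and its $p_i$-component is zero. By \eqref{eq:trivial}, $\lambda^\nu=\lambda^y$ in $\LL_{\PP_i}$ for all $\lambda\in\Delta$. Hence $v_y=v_{\PP_i}(\nu)=0$ for every $v\in V$.
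\end{proof}

Theorem~\ref{thm:density} concerns an arbitrary set of primes in place of a Frobenius class. We can no longer determine the components $\nu_\ell$ exactly, but it is enough to know most of them modulo $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Write $u_n=\sum_ic_i\lambda_i^n$ and let $\nu$ be a profinite zero of $u$. By Lemma~\ref{lem:compact} it suffices to show that $\nu\in\ZZ$.

If $u_\PP(\nu)=0$, then $\nu_p$ is a $\PP$-adic zero of $u$. So $\nu_p\in\QQ$ for a set of $\PP$ of positive upper density. The sets $Y$ and $\Lambda$ of Lemma~\ref{lem:rational} are finite. Hence there are fixed $y\in Y$ and $\lambda\in\Lambda$ such that, with $\delta=E\nu-Ey\in\Zh$, we have
\begin{equation}\label{eq:divides}
\ord_\PP(\lambda)\mid\delta
\end{equation}
for a set of $\PP$ of positive upper density. We shall prove that $\delta=0$, which implies $y\in\ZZ$ and $\nu=y$.

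Let $\mathcal B$ be the set of primes $\ell$ that do not divide $\delta$. By Theorem~\ref{thm:kummer}, for large $\ell$ the fields $\LL(\zeta_\ell,\lambda^{1/\ell})$ have degree $\ell(\ell-1)$ and are linearly disjoint over $\LL$. The primes $\PP$ that split completely in $\LL(\zeta_\ell)$ but not in $\LL(\zeta_\ell,\lambda^{1/\ell})$ have density $1/\ell$, and almost all of them satisfy $\ell\mid\ord_\PP(\lambda)$. So the upper density of the primes satisfying \eqref{eq:divides} is at most $\prod(1-1/\ell)$, where $\ell$ runs over any finite set of large primes in $\mathcal B$. It follows that $\sum_{\ell\in\mathcal B}1/\ell<\infty$.

For an integer $z\ge2$, let $\mathcal D_z$ consist of the primes in $\mathcal B$ that exceed $z$ and all prime powers $\ell^e>z$ with $e\ge2$. Then $\sum_{m\in\mathcal D_z}1/\varphi(m)\to0$ as $z\to\infty$. The Brun--Titchmarsh inequality and partial summation give
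\[
\sum_{q\le x,\ q\equiv1\bmod m}\frac1q\ll\frac{\log\log x}{\varphi(m)}
\]
uniformly for $m\ge2$ and $x\ge16$. So the upper Dirichlet density of the primes $\Qf$ for which $q-1$ has a divisor in $\mathcal D_z$ tends to $0$ as $z\to\infty$. For every other $\Qf$, the number $q-1$ divides $z!\,\delta$.

Fix $N\ge1$. By Theorem~\ref{thm:perucca} and the previous paragraph, there are an integer $D\ge1$ and infinitely many $\Qf$ of degree one such that
\[
q-1\mid D\delta\qquad\text{and}\qquad N\mid\ord_\Qf(\lambda')\ \text{ for all }\lambda'\in\Lambda .
\]
For these primes, $(\lambda_i^\nu)^{DE}\equiv\lambda_i^{DEy}\bmod\Qf$. Let $\Qf'$ be a prime above $\Qf$ in the splitting field of the polynomials $X^{DE}-\lambda_i^{DEy}$. Modulo $\Qf'$, each $\lambda_i^\nu$ is congruent to a root $\theta_i$ of the $i$-th polynomial. For almost all of our primes it follows that $\sum_ic_i\theta_i\equiv0\bmod\Qf'$.

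There are only finitely many tuples $(\theta_i)$, so for some $\Qf$ this sum is exactly zero. By Theorem~\ref{thm:trz}, $(\theta_i/\theta_j)^E=(\lambda_i/\lambda_j)^{Ey}$ for some $i\ne j$. Hence $(\lambda_i/\lambda_j)^\delta\equiv1\bmod\Qf$, and so $N\mid\delta$. As $N$ was arbitrary, $\delta=0$.
\end{proof}

\subsection{Key examples}

The first example shows that the primes with Frobenius $\sigma$ do not suffice in Theorem~\ref{thm:main}, although they are the only primes at which the proof uses transcendence.

\begin{example}\label{ex:inert}
Let $v_n=16^n+81^n-13$ and $w_n=16^n+625^n-29$, and let $u=v^2+w^2$. The pair $\{v,w\}$ is coprime. The sequence $v$ is increasing with $v_0<0<v_1$, so $u$ has no integer zero. Let $m$ be any product of powers of primes $p\equiv3\bmod4$ with $p>3$. The numbers $4$, $9$ and $25$ have odd orders modulo $m$, so some $n$ satisfies $2n\equiv1$ modulo all three orders. Then $v_n\equiv4+9-13=0$ and $w_n\equiv4+25-29=0$ modulo $m$.
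\end{example}

Next, the condition on $\sigma$ cannot be weakened if non-simple sequences are allowed.

\begin{example}
Let $P\in\ZZ[X]$ have no integer root, and suppose that $\{P(n)\}$ is not Galois-coprime. Then every $\sigma$ fixes a root of $P$. Applying this to Frobenius elements shows that $P$ has a root in $\ZZ_p$ for every $p$ not dividing some integer $b$. By the Chinese Remainder Theorem, the local-global principle fails over $\ZZ[1/b]$. So for polynomial sequences without integer zeros, the hypothesis of Theorem~\ref{thm:main} is also necessary for the principle to hold for all $b$. In particular it is not enough to exclude factors defined over $\QQ$, as $(n^2-2)(n^2-3)(n^2-6)$ shows.
\end{example}

Finally, we consider the number of primes in Theorem~\ref{thm:modulus}.

\begin{example}\label{ex:many}
A coprime pair with no integer zero, but with a zero modulo every odd prime power, is given in \cite[Section~4]{Bacik}. So $\qq$ is needed in item~1.

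For item~2, take $\OO_S=\ZZ[1/2]$ and $\Phi=(X-1)^{t+1}\prod_{i=1}^t(X-4^i)$. We show that no odd $m$ with at most $t$ prime factors will do. Define $\nu\in\Zh$ by putting $\nu_p=0$ for $p\nmid m$ and treating the primes $p\mid m$ in increasing order. The number $T=\ord_p(4)$ has only prime factors less than $p$, so $\nu\bmod T$ is already determined. If $T$ is odd, choose $y_p\in\frac12+\ZZ$ with $2y_p\equiv2\nu\bmod T$. If $T$ is even, choose $y_p\in\ZZ$ with $y_p\equiv\nu+T/2\bmod T$. Put $\nu_p=y_p$.

By \eqref{eq:trivial}, the element $x_p=4^\nu$ of $\ZZ_p$ equals $\pm2^{2y_p}$ in the first case and $-4^{y_p}$ in the second. Neither is a power of $4$. So the sequences
\[
\prod_{p\mid m}(n-y_p)\qquad\text{and}\qquad\prod_{p\mid m}(4^n-x_p)
\]
have no common integer zero. They are coprime and satisfy the recurrence given by $\Phi$. For every $k$, any integer close enough to $\nu$ is a common zero modulo $m^k$.
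\end{example}

\section{A local-global principle in several unknowns}

We first show that the $p$-adic solutions lie in finitely many proper cosets that do not depend on $p$, and then apply Lemma~\ref{lem:all}. The analogous strategy for curves in their Jacobians is due to Stoll; see \cite{Stoll} and the ``strong Chabauty'' conjecture in its preprint version. The idea of obtaining uniformity from the next two theorems is due to Zilber \cite{Zilber,ZilberSums}.

\begin{theorem}[Zilber \cite{Zilber}; see also {\cite[Theorem~4.6]{Kirby}}]\label{thm:cit}
Let $(V_b)$ be an algebraic family of subvarieties of a torus $H$. There is a finite set $\mathcal F$ of proper subtori of $H$ with the following property. Suppose that an irreducible subvariety $W\subseteq V_b$ lies in a coset of a subtorus $J\subseteq H$, and that
\[
\dim J-\dim W<\dim H-\dim V_b .
\]
Then $W$ lies in a coset of a member of $\mathcal F$.
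\end{theorem}

\begin{theorem}[Laurent \cite{Laurent}]\label{thm:laurent}
The intersection of a subvariety $V$ of a torus with a subgroup of finite rank is covered by finitely many cosets contained in $V$.
\end{theorem}

\begin{proposition}\label{prop:cosets}
Assume the $p$-adic Schanuel Conjecture. Let $Z$ be a subvariety of $G=\Gm^r$, and let $\Gamma\subseteq G(\Alg)$ be finitely generated of rank $k$, with $\dim Z+k<r$. There are finitely many proper cosets in $G$ with the following property. For every $p$, and every embedding $\Alg\to\CC_p$ under which the coordinates of $\Gamma$ are units, their union contains every point of $Z(\CC_p)$ in the $p$-adic closure of $\Gamma$.
\end{proposition}

\begin{proof}
We begin by defining some objects that do not depend on $p$.

Let $\gamma_1,\dots,\gamma_k$ be a basis of $\Gamma$ modulo torsion. Let $\mu_1,\dots,\mu_s$ be a basis, modulo torsion, of the group generated by their coordinates. Let $B_i$ be the integer $r\times k$ matrix whose $j$-th column lists the exponents of $\mu_i$ in the coordinates of $\gamma_j$. Put $B(T)=\sum_iT_iB_i$, where $T_1,\dots,T_s$ are indeterminates.

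For each subtorus $H$, identify $G/H$ with a power of $\Gm$. Let $\pi_H\colon G\to G/H$ be the projection and $\Pi_H$ its integer matrix. Let $\rho(H)$ be the rank of $\Pi_HB(T)$ over $\QQ(T)$. If $J\subseteq H$, then $\rho(H)\le\rho(J)$.

Let $\mathcal F(H)$ be the set given by Theorem~\ref{thm:cit} for the family $(a^{-1}Z\cap H)_{a\in G}$. Let $\mathcal H$ be the smallest set of subtori that contains $G$, and contains $\mathcal F(H)$ whenever it contains $H$. This set is finite, because dimensions drop.

Now fix an embedding and a point $x$ as in the statement. The numbers $\eta_i=\log\mu_i$ are algebraically independent, and
\[
\log x=B(\eta)\,t\qquad\text{for some }t\in\ZZ_p^k .
\]
Let $W\subseteq Z$ be the Zariski closure of $x$ over $\Alg$. The characters $\chi$ of $G$ with $\chi(x)$ algebraic form a saturated subgroup. Let $J$ be their common kernel. It is the smallest subtorus with a coset containing $W$.

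\medskip\noindent\textbf{Step 1.} \emph{We have $\dim J-\dim W\le k-\rho(J)$.}

Let $\alpha_1,\dots,\alpha_m$ be a maximal multiplicatively independent subset of the $\mu_i$ and the coordinates of the algebraic point $\pi_J(x)$. Let $\chi_1,\dots,\chi_{\dim J}$ be characters of $G$ that restrict to a basis of the characters of $J$. The $\alpha_i$ and the $\chi_j(x)$ together are multiplicatively independent. So \eqref{eq:schanuel} gives
\[
\trdeg\QQ(\log\alpha_1,\dots,\log\alpha_m,\,t,\,x)\ge m+\dim J .
\]
On the other hand, $t$ satisfies the linear system $\Pi_JB(\eta)t=\log\pi_J(x)$. This system has rank $\rho(J)$ and is defined over $\QQ(\log\alpha_1,\dots,\log\alpha_m)$. So the same transcendence degree is at most $m+(k-\rho(J))+\dim W$.

\medskip\noindent\textbf{Step 2.} \emph{For some $H\in\mathcal H$, the point $c=\pi_H(x)$ is algebraic and lies on a subvariety $Z_H$ of $G/H$ that depends only on $Z$, $\Gamma$ and $H$, with $\dim Z_H<\dim(G/H)-\rho(H)$.}

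Choose $H\in\mathcal H$ of least dimension such that some coset $aH$ contains $W$. Then $J\subseteq H$, so $c$ is algebraic. By minimality and Theorem~\ref{thm:cit},
\[
\dim H-\dim(Z\cap aH)\le\dim J-\dim W\le k-\rho(H).
\]
So the fibre of $Z$ over $c$ has dimension at least $e=\dim H-k+\rho(H)$. Let $Z_H$ be the Zariski closure of the set of points of $\pi_H(Z)$ whose fibre in $Z$ has dimension at least $e$. Then
\[
\dim Z_H\le\dim Z-e<r-k-e=\dim(G/H)-\rho(H).
\]

\medskip\noindent\textbf{Step 3.} \emph{There is a quotient torus $\psi_H\colon G/H\to G_H$, depending only on $\Gamma$ and $H$, with $\dim G_H\ge\dim(G/H)-\rho(H)$, such that $\psi_H(c)$ lies in a fixed group of finite rank.}

Let $Q_H$ be the space of rational vectors in the column space of $\Pi_HB(T)$ over $\QQ(T)$. Its dimension is at most $\rho(H)$. Let $G_H$ be the quotient of $G/H$ by the subtorus whose cocharacters span $Q_H$, and identify it with a power of $\Gm$.

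Among the coordinates of $c$, choose a maximal subset $\beta_1,\dots,\beta_n$ such that the $\mu_i$ and $\beta_j$ together are multiplicatively independent. There are rational vectors $v_i$ and $w_j$ with
\[
\Pi_HB(\eta)\,t=\log c=\sum_i\eta_iv_i+\sum_j(\log\beta_j)w_j .
\]
The $\eta_i$ and $\log\beta_j$ are algebraically independent. So, with new indeterminates $T'_j$, the vector $\sum_iT_iv_i+\sum_jT'_jw_j$ lies in the column space of $\Pi_HB(T)$ over $\QQ(T,T')$. A row vector over $\QQ(T)$ that annihilates $\Pi_HB(T)$ therefore annihilates each $w_j$. Hence $w_j\in Q_H$.

It follows that the coordinates of $\log\psi_H(c)$ lie in $\sum_i\QQ\eta_i$. So each coordinate of $\psi_H(c)$ has a positive power in $\langle\mu_1,\dots,\mu_s\rangle$. The points of $G_H(\Alg)$ with this property form a group of finite rank.

\medskip
By Steps~2 and~3, the Zariski closure of $\psi_H(Z_H)$ is a proper subvariety of $G_H$. By Theorem~\ref{thm:laurent}, $\psi_H(c)$ lies in one of finitely many proper cosets of $G_H$, which do not depend on $p$, the embedding or $x$. Their preimages in $G$, for $H\in\mathcal H$, are the required cosets.
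\end{proof}

Let $X$ and $\Gamma$ be defined over $\LL$. For almost all $\PP$, the profinite completion $\widehat\Gamma$ maps continuously to $\Gm^r(\LL_\PP)$. Call $z\in\widehat\Gamma$ a \emph{profinite point} of $X$ if its image lies on $X$ for almost all $\PP$. As in Lemma~\ref{lem:compact}, the hypothesis of Theorem~\ref{thm:several} yields a profinite point. So that theorem follows from the next one.

\begin{theorem}
Assume the $p$-adic Schanuel Conjecture. If $(X,\Gamma)$ is overdetermined, then every profinite point of $X$ lies in the closure of $X\cap\Gamma$ in $\widehat\Gamma$.
\end{theorem}

\begin{proof}
Let $\gamma\in\Gamma$, let $\Gamma'$ be a subgroup of $\Gamma$, and let $G'$ be a subtorus containing $\Gamma'$. By Definition~\ref{def:over}, the pair $(\gamma^{-1}X\cap G',\Gamma')$ is overdetermined in $G'$. We use this observation twice in an induction on $\rk\Gamma$.

Let $z$ be a profinite point, and let $G$ be the identity component of the Zariski closure of $\Gamma$. Then $\Gamma\cap G$ has finite index in $\Gamma$ and is dense in $G$. After translating by an element of $\Gamma$, we may assume that $z\in\widehat{\Gamma\cap G}$. So we may assume that $X\subseteq G$ and that $\Gamma$ is a dense subgroup of $G$. If $X=G$, there is nothing to prove. This covers rank zero, since then $G$ is a point and $X$ is not empty.

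Suppose that $X\ne G$. Each component of $X$ is a proper coset or satisfies the hypothesis of Proposition~\ref{prop:cosets}. So, after enlarging $\LL$, there are finitely many non-trivial characters $\chi_j$ of $G$ and numbers $c_j\in\LL^\times$ such that, for almost all $\PP$, one of the equations $\chi_j(z)=c_j$ holds in $\LL_\PP$. Take $\LL$ Galois over $\QQ$, and let the group $A$ of Section~\ref{sec:kummer} contain all $\chi_j(\Gamma)$ and $c_j$. By Lemma~\ref{lem:all}, $\chi_j(z)=c_j$ holds in $\widehat A$ for some $j$.

Let $\Gamma'=\Gamma\cap\ker\chi_j$. Since $\Gamma$ is dense in $G$, the group $\chi_j(\Gamma)$ is infinite, so $\rk\Gamma'<\rk\Gamma$. Profinite completion is exact on finitely generated abelian groups, so the sequence
\[
1\to\widehat{\Gamma'}\to\widehat\Gamma\to\widehat A\to\widehat{A/\chi_j(\Gamma)}
\]
is exact. The group $A/\chi_j(\Gamma)$ embeds in its completion. Hence $c_j=\chi_j(\gamma)$ for some $\gamma\in\Gamma$, and $\gamma^{-1}z\in\widehat{\Gamma'}$. The induction hypothesis for $(\gamma^{-1}X,\Gamma')$ completes the proof.
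\end{proof}

\section{Closing remarks}

\subsection{Effectivity}

The ideal $\mm$ in Theorem~\ref{thm:modulus} is computed without any conjecture; only the proof that it works is conditional. We have not tried to make it small. The exponent $k$ comes from compactness, and we give no explicit bound for it. That part of the question in \cite[Section~5.1]{Bacik} is not settled here.

\subsection{What remains of the Skolem Conjecture}

We have not proved the Skolem Conjecture. Theorem~\ref{thm:main} gives nothing when every Galois automorphism fixes some non-binomial factor, as happens for $2^n+3^n+c$ with $c\in\QQ^\times$. Hensel's Lemma can then produce irrational $p$-adic zeros whatever the Frobenius of $p$ may be. By Theorem~\ref{thm:density}, it would be enough to show that a positive proportion of primes have no such zero. The heuristic of \cite[Section~5.2]{Bacik} suggests that this is true, but we cannot prove it.

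The same difficulty explains why Definition~\ref{def:over} involves subtori. The system $2^m=1$, $3^m=1$, $u_n=0$ has three equations in two unknowns, and the local-global principle for it is exactly the Skolem Conjecture for $u$.

\end{document}
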